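# A short enumeration of intervals in the ascent lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baril, Bousquet-Mélou, Kirgizov and Naima proved that the intervals of the ascent lattice on Dyck paths have a cubic generating function, and determined their asymptotic number. We give a short proof of this theorem, in which every calculation is done by hand. It rests on a new recursive construction of intervals, which records the returns of the lower path and the final descent of the upper path. The resulting functional equation is symmetric, and we solve it by two substitutions.

## 1. Introduction and main results

Dyck paths of a given size carry several natural orders, whose intervals often have algebraic generating functions. A recent example is the *ascent lattice* $\mathbb D_n$, introduced by Chenevière [7]. In this lattice, one moves up by replacing a factor $DU^kD$, with $k\ge1$, by $U^kDD$. Its intervals were counted by Baril, Bousquet-Mélou, Kirgizov and Naima [2], who report that the result had been conjectured by Nadeau and Tewari.

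**Theorem 1** ([2, Thm. 1]). *Let $g(n)$ be the number of intervals of $\mathbb D_n$, and let $Z$ be the formal power series in $t$ defined by $Z=t(1+Z)(1+2Z)^2$. Then*
$$G:=\sum_{n\ge1}g(n)t^n=Z(1-2Z+2Z^3),$$
*and this series is algebraic of degree $3$ over $\mathbb Q(t)$. Moreover, $g(n)\sim\kappa\,\mu^n n^{-7/2}$ as $n\to\infty$, where*
$$\mu=\frac{11+5\sqrt5}{2},\qquad \kappa=\frac38\sqrt{\frac{275+123\sqrt5}{10\pi}}.$$

We know of two earlier proofs, both in [2] and both based on the insertion of peaks. The first reduces the problem to a weighted model of quadrant walks, and imports its solution from [3]. The second solves an equation in two catalytic variables with Tutte's invariants [3, 10]. It involves a group of order 10, a multiplicative and an additive decoupling, a cancellation of poles, and finally the quadratic method with an iterated discriminant. Both proofs refer to a Maple session for their calculations. More recently, Adenbaum [1] has studied the numbers $g(n)$ from the viewpoint of pattern-avoiding parking functions.

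Our proof starts from a different construction of intervals, described by the rule
$$(i,j)\ \longrightarrow\ (1,j+1),\dots,(i,j+1),\ \ (i+1,j+1),\ \ (i+1,j),\dots,(i+1,1).\tag{1}$$
The corresponding equation is symmetric and has a single unknown boundary series. We cancel its kernel twice. The first substitution yields a quadratic equation for the boundary series. The second one, on the diagonal, reads off $G$ from this equation and explains where $Z$ comes from. No group, elimination or computer algebra is needed, and the only external result is a textbook asymptotic estimate.

The construction also gives the following property, an analogue of a symmetry of Tamari intervals [6]. It is distinct from the symmetry observed in [2].

**Proposition 2.** *On intervals $[P,Q]$ of $\mathbb D_n$, the number of returns of $P$ and the length of the final descent of $Q$ have a symmetric joint distribution.*

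We borrow two ingredients from [2], and prove both. One is the description of the order in Lemma 3. The other is the quadratic equation of Proposition 7, which is equivalent to an equation in the appendix of [2]. The principle behind its proof, that a series taking equal values at the two coordinates of a root of the kernel must be constant, comes from Tutte's method as developed in [3].

**Outline of the paper.** In Section 2 we encode intervals by words. Section 3 establishes rule (1) and the functional equation, which is solved in Section 4. Section 5 deals with asymptotics, and Section 6 contains a few comments.

## 2. The ascent order

### 2.1. Definitions

A *Dyck path* of size $n$ consists of $n$ steps $U=(1,1)$ and $n$ steps $D=(1,-1)$, starts at the origin, and stays weakly above the horizontal axis. An *ascent* is a maximal run of steps $U$, and a *return* is a step $D$ ending on the axis. A *move* replaces a factor $DU^kD$, with $k\ge1$, by $U^kDD$. We write $P\le Q$ if a possibly empty sequence of moves leads from $P$ to $Q$. Intervals $[P,Q]$ are identified with pairs $P\le Q$.

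The *heights* of a path are the numbers $a_1,\dots,a_n$, where $a_k$ is the ordinate at which the $k$th up step ends. They determine the path, and are subject only to the conditions $a_1=1$ and $1\le a_{k+1}\le a_k+1$. The number of returns is the number of heights equal to $1$, and the final descent has length $a_n$.

We call $k$ a *rise* if $a_{k+1}=a_k+1$, that is, if the up steps of ranks $k$ and $k+1$ are adjacent. A move selects an ascent other than the first one, and adds $1$ to its heights.

### 2.2. A characterisation of intervals

The next lemma and its proof are those of [2], rewritten in terms of heights.

**Lemma 3.** *Let $P$ and $Q$ have heights $a_1,\dots,a_n$ and $b_1,\dots,b_n$. Then $P\le Q$ if and only if $a_k\le b_k$ for all $k$ and every rise of $P$ is a rise of $Q$.*

*Proof.* A move lowers no height and destroys no rise, so the conditions are necessary.

Conversely, assume that they hold and that $P\ne Q$. Let $k$ be the least index such that $a_k<b_k$. Then $k>1$ and $a_k<b_{k-1}+1=a_{k-1}+1$, so an ascent of $P$ begins with its $k$th up step. The rises within this ascent are rises of $Q$. Hence $b_m-a_m=b_k-a_k\ge1$ for every up step of this ascent, $m$ being its rank.

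Apply the move to this ascent. The heights of the new path $P'$ are still bounded by those of $Q$. The only possible new rise is $k-1$. If it occurs, then $b_k\ge a_k+1=a_{k-1}+1=b_{k-1}+1$, so it is a rise of $Q$. Thus $(P',Q)$ satisfies both conditions, and we conclude by induction on $\sum_m(b_m-a_m)$. ∎

We may therefore view an interval of size $n$ as a word $\binom{a_1}{b_1}\cdots\binom{a_n}{b_n}$ of columns, subject to the following conditions:

- the first column is $\binom11$, and every column $\binom ab$ satisfies $1\le a\le b$;
- if $\binom{a'}{b'}$ immediately follows $\binom ab$, then either $(a',b')=(a+1,b+1)$, or $a'\le a$ and $b'\le b+1$.

The second condition is preserved when $1$ is added to, or subtracted from, all four entries.

## 3. Recursive construction of intervals

Call a column *low* if its top entry is $1$. The *label* of an interval $[P,Q]$ is $(i,j)$, where $i$ is the number of low columns and $j=b_n$. Thus $i$ counts the returns of $P$, and $j$ is the length of the final descent of $Q$. We include the empty word as an interval of size $0$, with label $(0,0)$.

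For a word $v$ of columns, let $v^+$ be obtained by adding $1$ to all entries. We define two operations on an interval $w$ with label $(i,j)$.

- **Appending.** For $1\le j'\le j+1$, form the word $w\binom1{j'}$. Its label is $(i+1,j')$.
- **Lifting.** For $1\le i'\le i$, write $w=u\,c\,v$, where $c$ is the $i'$th low column, and form the word $u\,c\,(c\,v)^+$. Its label is $(i',j+1)$.

**Lemma 4.** *These operations produce every interval of size $n+1$ exactly once from the intervals of size $n$.*

*Proof.* Appending clearly produces an interval. So does lifting: the factors $uc$ and $(cv)^+$ satisfy the condition on consecutive columns, and so does their junction $c\,c^+$.

Now take an interval of size $n+1$, and let $c$ be its last low column. If $c$ ends the word, then the interval arises by appending $c$, and in no other way.

Otherwise the next column has top entry at least $2$, and therefore equals $c^+$. Moreover, all columns $\binom ab$ after $c$ satisfy $2\le a\le b$. Hence the word reads $u\,c\,(cv)^+$, where $u\,c\,v$ is an interval of size $n$. It arises by lifting this interval at $c$. This is the only way to obtain it, since the column chosen in a lifting becomes the last low column. ∎

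**Example.** The interval $[UDUD,UUDD]$ is the word $w=\binom11\binom12$, with label $(2,2)$. Appending gives $w\binom11$, $w\binom12$ and $w\binom13$, with labels $(3,1)$, $(3,2)$ and $(3,3)$. Lifting gives $\binom11\binom22\binom23$ and $\binom11\binom12\binom23$, with labels $(1,3)$ and $(2,3)$.

Lemma 4 establishes rule (1). Let $H(x,y)\in\mathbb Q[x,y][[t]]$ count intervals, with weight $t^nx^iy^j$ for size $n$ and label $(i,j)$. We set
$$F(x)=H(x,1),\qquad W(x)=(x-1)F(x),$$
so that $F(1)=1+G$.

**Proposition 5.** *The series $H(x,y)$ is symmetric in $x$ and $y$, and*
$$\big((x-1)(y-1)-txy(xy-1)\big)H(x,y)=(x-1)(y-1)-txy\big(W(x)+W(y)\big).\tag{2}$$

*Proof.* The labels produced from $(i,j)$ by rule (1) have total weight
$$xy\left(x^iy^j+x^i\,\frac{y^j-1}{y-1}+y^j\,\frac{x^i-1}{x-1}\right).$$
Summing over all intervals gives
$$H(x,y)=1+txy\left(H(x,y)+\frac{H(x,y)-H(x,1)}{y-1}+\frac{H(x,y)-H(1,y)}{x-1}\right).$$
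This equation determines $H$ order by order in $t$, and is unchanged when $x$ and $y$ are exchanged. Hence $H$ is symmetric, and $H(1,y)=F(y)$. Multiplying by $(x-1)(y-1)$ gives (2). ∎

This proves Proposition 2 as well.

## 4. Exact enumeration of intervals

Let us call *root* a pair $(X,Y)$ of series of $\mathbb Q(x)[[t]]$, both distinct from $0$ and $1$, such that
$$(X-1)(Y-1)=tXY(XY-1).\tag{3}$$
Since the coefficients of $H$ are polynomials, any root can be substituted into (2). This gives
$$W(X)+W(Y)=XY-1.\tag{4}$$
The calculations below take place in the field of Laurent series in $t$ over $\mathbb Q(x)$.

### 4.1. A quadratic equation

The relation (4) is also satisfied by a rational function, namely $A/2$, where
$$A(x)=\frac{x+1}{x-1}+\frac{x-2}{tx}.$$
We shall also need
$$B(x)=\frac{(x-1)(x-2)}{tx}=\frac1t\left(x-3+\frac2x\right).$$

**Lemma 6.** *Every root $(X,Y)$ satisfies*
$$A(X)+A(Y)=2(XY-1)\qquad\text{and}\qquad A(X)^2-4B(X)=A(Y)^2-4B(Y).$$

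*Proof.* Write $S=XY-1$. By (3), we have $\frac{S}{(X-1)(Y-1)}=\frac1{tXY}$. Hence
$$A(X)+A(Y)=\frac{2S}{(X-1)(Y-1)}+\frac{2(XY-X-Y)}{tXY}=\frac{2(X-1)(Y-1)}{tXY}=2S.$$
Next,
$$A(X)-A(Y)=2(X-Y)\left(\frac1{tXY}-\frac1{(X-1)(Y-1)}\right).$$
Multiplying these two identities gives
$$A(X)^2-A(Y)^2=4(X-Y)\,\frac{S-1}{tXY}=\frac{4(X-Y)}{t}\left(1-\frac2{XY}\right)=4\big(B(X)-B(Y)\big).\qquad∎$$

**Proposition 7.** *We have*
$$W(x)^2-A(x)W(x)+B(x)=-2(1+G).\tag{5}$$

*Proof.* Let $E(x)$ denote the left-hand side. Then
$$E(x)=W(x)^2-(x+1)F(x)-(x-1)(x-2)\,\frac{F(x)-1}{tx}.$$
A non-empty interval has a low column, so $tx$ divides $F(x)-1$. Hence $E(x)=\sum_{n\ge0}e_n(x)t^n$ for some polynomials $e_n$, and $E(1)=-2F(1)=-2(1+G)$. It remains to prove that every $e_n$ is constant.

Write $4E=(2W-A)^2-(A^2-4B)$, and let $(X,Y)$ be a root. By (4) and Lemma 6, the values of $2W-A$ at $X$ and $Y$ are opposite, while those of $A^2-4B$ are equal. Thus $E(X)=E(Y)$.

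We apply this to the root $(x,Y)$, where $Y=1+tx+O(t^2)$ is defined order by order in $t$ by
$$Y=1+t\,\frac{xY(xY-1)}{x-1}.$$
Assume that $e_0,\dots,e_{n-1}$ are constant. Since $Y$ has constant term $1$, the coefficient of $t^n$ in $E(Y)$ is $e_n(1)$. From $E(x)=E(Y)$ we get $e_n(x)=e_n(1)$, which completes the induction. ∎

### 4.2. The diagonal root

We now take $X=Y=1+2Z$. Then (3) reads $4Z^2=4tZ(1+Z)(1+2Z)^2$, which holds by the definition of $Z$. So $(X,X)$ is a root, and (4) and Lemma 6 give
$$W(X)=\frac{X^2-1}2=2Z(1+Z),\qquad A(X)=X^2-1=2W(X).$$
Moreover,
$$B(X)=\frac{2Z(2Z-1)}{t(1+2Z)}=-2(1+Z)(1-4Z^2).$$
Setting $x=X$ in (5), we obtain
$$1+G=\frac{W(X)^2-B(X)}2=2Z^2(1+Z)^2+(1+Z)(1-4Z^2)=1+Z-2Z^2+2Z^4.$$
This is the expression of $G$ stated in Theorem 1.

To find the degree of $G$, let $\phi(z)=(1+z)(1+2z)^2$. The polynomial $t\phi(z)-z$ has degree $1$ in $t$, with coprime coefficients, and is thus irreducible. Hence $Z$ has degree $3$ over $\mathbb Q(t)$, and $G\in\mathbb Q(Z)$ has degree $1$ or $3$.

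If $G$ were a rational function $f(t)$, then $z(1-2z+2z^3)=f\big(z/\phi(z)\big)$ would hold identically in $z$. Letting $z\to0$ would give $f(0)=0$, whereas letting $z\to\infty$ would give a pole of $f$ at $0$. So the degree is $3$.

## 5. Asymptotic enumeration of intervals

Let $\theta=t\,\frac{d}{dt}$. Taking the logarithmic derivative of $t=Z/\phi(Z)$ gives
$$\theta Z=\frac{Z(1+Z)(1+2Z)}{1-2Z-4Z^2}.$$
The denominator cancels twice in a row. First, $dG/dZ=1-4Z+8Z^3=(1-2Z)(1-2Z-4Z^2)$, so that
$$\theta G=Z(1+Z)(1-4Z^2).$$
The derivative of this polynomial is $1+2Z-12Z^2-16Z^3=(1+4Z)(1-2Z-4Z^2)$. Therefore
$$\sum_{n\ge1}n^2g(n)t^n=\theta^2G=R(Z),\qquad\text{where}\quad R(z)=z(1+z)(1+2z)(1+4z).$$

We now use the singular inversion theorem and the transfer theorem [8, Thms. VI.6 and VI.4], in the following form. Let $\phi$ be a polynomial of degree at least $2$ with positive coefficients, and let $Z=t\phi(Z)$. Let $\tau>0$ satisfy $\phi(\tau)=\tau\phi'(\tau)$, and put $\mu=\phi(\tau)/\tau$. Then $Z$ is analytic in a $\Delta$-domain at $1/\mu$, where
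$$Z=\tau-\sqrt{2\phi(\tau)/\phi''(\tau)}\,\sqrt{1-\mu t}+O(1-\mu t).$$
Consequently, for any polynomial $R$ such that $R'(\tau)\ne0$,
$$[t^n]R(Z)\sim R'(\tau)\sqrt{\frac{\phi(\tau)}{2\pi\phi''(\tau)}}\;\mu^nn^{-3/2}.$$

In our case the equation for $\tau$ reduces to $1-2\tau-4\tau^2=0$. With $\gamma=(1+\sqrt5)/2$, we find
$$\tau=\frac1{2\gamma},\qquad 1+\tau=\frac{\gamma^2}2,\qquad 1+2\tau=\gamma.$$
Thus $\phi(\tau)=\gamma^4/2$ and $\mu=\gamma^5=(11+5\sqrt5)/2$. Furthermore,
$$\phi''(\tau)=16+24\tau=4\sqrt5\,\gamma^2,\qquad R'(\tau)=1+14\tau+42\tau^2+32\tau^3=\frac32\gamma^4.$$
It follows that
$$n^2g(n)\sim\frac38\sqrt{\frac{\gamma^{10}}{\pi\sqrt5}}\;\mu^nn^{-3/2}.$$
Since $\gamma^{10}=(123+55\sqrt5)/2$, we have $\gamma^{10}/\sqrt5=(275+123\sqrt5)/10$, and the constant is $\kappa$. The proof of Theorem 1 is complete. ∎

## 6. Final comments

Once $G$ is known, (5) determines $F$, and (2) then determines $H$. So the whole series $H(x,y)$ is algebraic. In particular, one recovers the distribution of the final descent of $Q$, found in [2]. The series $2W-A$ and $A^2-4B$ are, up to affine normalisation, the invariants denoted $J_1$ and $J_0$ there. The symmetry of (2) is what reduces their verification to Lemma 6.

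After the shift $(x,y)\mapsto(1+x,1+y)$, the series $(H-1)/(txy)$ counts quadrant walks in one of the weighted models of Kauers and Yatchak [9], with three empty steps added. This model is the reverse of the one used in [2], and it is also treated in [3]. The role of $Z$ has a counterpart for Kreweras walks [5]: their usual parameter $T=t(2+T^3)$ cancels the kernel on the diagonal.

Finally, deleting the label $(i+1,j+1)$ from (1) leaves the classical rule for Baxter permutations (see [4]). It would be interesting to find a family of permutations or maps that grows according to (1), and on which (5) has a direct combinatorial meaning.
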